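# Optimal Motion Planning for Any Fixed Number of Square Robots in a Rectilinear Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $k$ labeled, axis-parallel unit squares that translate in a rectilinear polygon with $n$ vertices, possibly with holes. The Min-Sum problem asks for a collision-free motion between two given configurations whose total $\ell_1$-length is minimum. Agarwal, de Berg, Holmgren, Steiger and Struijs solved the case $k=2$ in $O(n^4\log n)$ time. We improve their theorem in two ways.

- **Any number of robots.** Min-Sum can be solved exactly in $2^{O(k^2\log k)}\,n^{4k}\log n$ time. This answers their question of whether an $n^{O(k)}$ bound is possible.
- **Two robots.** For $k=2$, Min-Sum can be solved exactly in $O(n^3\log^2 n)$ time.

## 1 Introduction

Robots that share a workspace must make way for one another, so a shortest joint motion need not consist of individually shortest paths. A robot may have to stop at a place that is determined by a second robot, whose position is in turn determined by a third. Such dependencies make exact optimization difficult even for a few robots of simple shape. In this paper we show how to control them for unit squares among rectilinear obstacles.

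**Problem statement.** Let $\mathcal W\subset\mathbb R^2$ be a closed rectilinear polygon with $n$ vertices, possibly with holes and without dangling edges. Let $\Box:=[-\frac12,\frac12]^2$. We identify a robot with its center, which must stay in the *free space*
$$\mathcal F:=\{p : p+\Box\subseteq\mathcal W\}.$$
A *configuration* of $k\ge2$ robots is a tuple $\mathbf p=(p_1,\dots,p_k)\in\mathbb R^{2k}$. It is *free* if every $p_i$ lies in $\mathcal F$ and $\|p_i-p_j\|_\infty\ge1$ for all $i\ne j$.

Given free configurations $\mathbf s$ and $\mathbf t$, a *plan* is a continuous curve of free configurations from $\mathbf s$ to $\mathbf t$. Its *cost* is the sum of the $\ell_1$-lengths of the $k$ paths. Min-Sum asks for a plan of minimum cost, or for a report that no plan exists. Running times refer to the real RAM.

**Related work.** When $k$ is part of the input, even deciding whether a plan exists is PSPACE-hard [11]. The closest work to ours is that of Agarwal et al. [1]. They show that two robots have an optimal plan on an $O(n)\times O(n)$ grid, and they search all $O(n^4)$ grid configurations. They ask whether the time can be lowered to $O(n^2\log n)$, and whether $k$ robots can be handled in $n^{O(k)}$ time.

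For general polygonal environments the known algorithms are approximate. Agarwal, Halperin, Sharir and Steiger [2] give an FPTAS for two squares. Agarwal, Holmgren and Steiger [3] give a bicriteria approximation for a constant number of squares. Bandyapadhyay, Lochet, Saurabh and Xue [4] give a $(1+\varepsilon)$-approximation for $k$ polygonal robots in $f(k,\varepsilon)\,n^{O(k^2)}$ time.

Exact algorithms for more than two robots are known when there are no obstacles. Following work of Eiben, Ganian and Kanj [9] and of Kanj and Parsa [10], S. de Berg, Gudmundsson, Kramer, Rieck and Wong [5] solve Min-Sum in a convex domain in time linear in its size and doubly exponential in $k\log k$. There are also parameterized algorithms for robots that occupy the vertices of a graph [7, 8].

**Our contributions.** We prove the following two theorems.

**Theorem 1.1.** *Min-Sum for $k$ unit squares in a rectilinear environment with $n$ vertices can be solved in $2^{O(k^2\log k)}\,n^{4k}\log n$ time.*

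**Theorem 1.2.** *Min-Sum for two unit squares in a rectilinear environment with $n$ vertices can be solved in $O(n^3\log^2 n)$ time.*

To our knowledge, Theorem 1.1 is the first polynomial-time exact algorithm amid obstacles for any fixed $k\ge3$. When $\mathcal W$ is a rectangle its running time is $2^{O(k^2\log k)}$, which improves the doubly exponential bound of [5] for that case. Theorem 1.2 does not reach the $O(n^2\log n)$ bound asked for in [1].

The proof of Theorem 1.1 is self-contained. A standard threshold rounding turns an optimal plan into one whose coordinates differ from input coordinates by integers. The difficulty is to bound these integers. We show that the robots never need to stop or turn deep inside a tall corridor. If the corridor is too narrow for passing, it behaves like a double-ended queue and we can pack the robots near its ends. If it is wide enough, it can store all the robots. This implies that an optimal plan moves very little near its ends, which lets us isolate and simplify the motion in its middle.

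For Theorem 1.2 we start from the grid theorem of [1]. We show that only $O(n^3)$ of the grid configurations are needed, and that a sparse graph connects them.

Several ingredients have precedents. Lemma 2.2(i) extends a two-robot ordering lemma of [1], and our corridors are a variant of theirs. Shortcutting between configurations with the same relative order is used in [5, 10]. Storing robots to bound repeated visits is in the spirit of the "havens" of Deligkas et al. [8]. The sparse networks in Section 4 are due to Clarkson, Kapoor and Vaidya [6].

## 2 A Polynomial-Time Algorithm for $k$ Robots

We define the grid and state our structural theorem in Section 2.1. In Section 2.2 we reduce that theorem to two propositions, whose proofs are deferred to Section 3. The algorithm follows in Section 2.3.

### 2.1 Canonical-grid plans

**The grid.** Let $X_0$ consist of the numbers $x(w)\pm\frac12$ for all vertices $w$ of $\mathcal W$, and of the $x$-coordinates of all sources $s_i$ and targets $t_i$. Define $Y_0$ likewise. Each set has at most $2n+2k$ elements. For an integer $j\ge0$, put
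$$X_j:=X_0+\{-j,\dots,j\},\qquad Y_j:=Y_0+\{-j,\dots,j\},\qquad G_j:=X_j\times Y_j .$$
The axis-parallel lines through $G_j$ cut the plane into *faces*: open cells, open edges and grid points.

**Observation 2.1.**

1. *$\mathcal F$ is closed and is a union of faces of $G_0$.*
2. *An axis-parallel segment of length at most $1$ with both endpoints in $\mathcal F$ lies in $\mathcal F$.*

Indeed, whether $p+\Box\subseteq\mathcal W$ depends only on how the sides of $p+\Box$ compare with the vertex coordinates of $\mathcal W$. For the second part, the squares at the two endpoints cover every square in between.

**Links and chains.** Robot $i$ is *left of* robot $j$ if $x(p_i)+1\le x(p_j)$, and *below* it if $y(p_i)+1\le y(p_j)$. These relations and their reverses are the four *separations* of the pair, two horizontal and two vertical. Let $\operatorname{box}(u,v)$ be the smallest closed axis-parallel rectangle containing $u$ and $v$. Two configurations $\mathbf p,\mathbf q$ form a *link* if

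- **(L1)** $\operatorname{box}(p_i,q_i)\subseteq\mathcal F$ for every $i$, and
- **(L2)** every pair of robots has a separation that holds in both $\mathbf p$ and $\mathbf q$.

The segment $\mathbf{pq}$ then consists of free configurations and has cost $\|\mathbf p-\mathbf q\|_1$. A *step* is a link that changes just one coordinate of one robot. By continuity, every collision-free motion of a single robot along an axis-parallel segment is a step.

A *chain* is a sequence of configurations from $\mathbf s$ to $\mathbf t$ in which consecutive ones form links. We regard it as a plan. It is *elementary* if all its links are steps. The *positions* of a chain are the placements of the robots in its configurations. The chain is *on $G_j$* if all its positions lie in $G_j$.

**Lemma 2.2.**

(i) *A link $\mathbf{pq}$ can be replaced, at the same cost, by steps in which each coordinate goes directly from its value in $\mathbf p$ to its value in $\mathbf q$.*

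(ii) *If a plan exists, then some elementary chain is an optimal plan.*

*Proof.* (i) We first change the $x$-coordinates. Move the robots that go right, in decreasing order of starting $x$-coordinate. Then move those that go left, in increasing order. Suppose $i$ is left of $j$ in both $\mathbf p$ and $\mathbf q$. When $i$ moves right, $j$ is at $x(q_j)$ or to the right of it. When $j$ moves left, $i$ is already at $x(q_i)$. So the separation persists. We then treat the $y$-coordinates in the same way.

(ii) Choose the closure of a face of $G_0$ in $\mathcal F$ for every robot, and a separation for every pair. Each such choice defines a compact set of configurations in which any two form a link. These finitely many sets cover all free configurations.

Given a plan, take a set containing $\mathbf s$ and jump to the last configuration of the plan in that set. Unless the plan has ended, this configuration lies in another set that the plan meets later, and we repeat. We obtain a chain of no greater cost that uses each set at most once. By compactness there is a cheapest such chain. Apply (i) to it. ∎

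Throughout the paper we use the constants
$$h:=2k+2,\qquad N:=2k(48k^2+1)(2k)^{4k},\qquad D:=h+N+1,$$
and we set $J:=(2D+2)(2n+2k)$. Thus $J=2^{O(k\log k)}\,n$.

**Theorem 2.3.** *If a plan exists, then there is an optimal elementary chain on $G_J$.*

### 2.2 Converting an optimal plan to a canonical-grid plan

The conversion has two stages. The first brings the coordinates close to input coordinates, and the second rounds them.

**Proposition 2.4 (Confinement).** *An optimal elementary chain can be turned into an optimal elementary chain whose $y$-coordinates are all within distance $D$ of $Y_0$, without introducing a new $x$-coordinate.*

**Proposition 2.5 (Rounding).** *Suppose all $y$-coordinates of an optimal elementary chain are within distance $D$ of $Y_0$. By changing only $y$-coordinates, it can be turned into an optimal elementary chain whose $y$-coordinates lie in $Y_J$.*

Both statements also hold with $x$ and $y$ exchanged. Start with the chain of Lemma 2.2(ii). Apply Proposition 2.4 to each axis, and then Proposition 2.5 to each axis. Treating one axis introduces no new coordinate on the other, so Theorem 2.3 follows.

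### 2.3 Computing an optimal canonical-grid plan

The grid $G_J$ has $m=2^{O(k\log k)}\,n^2$ lines in each direction. We first determine which grid points and grid edges lie in $\mathcal F$, in $O(m^2n)$ time.

We then build a graph whose nodes are the free configurations on $G_J$. Two nodes are adjacent if they form a step along a single grid edge, and the length of that grid edge is the weight. The graph has at most $m^{2k}$ nodes, each of degree at most $4k$. We run Dijkstra's algorithm from $\mathbf s$.

Every path from $\mathbf s$ to $\mathbf t$ in the graph is a plan of the same cost. Conversely, if a plan exists, the chain of Theorem 2.3 subdivides into such a path. The running time is $k^{O(1)}m^{2k}\log m$, which proves Theorem 1.1.

## 3 Existence of an Optimal Canonical-Grid Plan

### 3.1 Corridors

A *slab* is the open horizontal strip between two consecutive values $y^-<y^+$ of $Y_0$. Its intersection with $\mathcal F$ is a union of components
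$$R=[x^-,x^+]\times(y^-,y^+),$$
which we call *corridors*. We allow $x^-=x^+$. By Observation 2.1, different corridors of one slab are more than $1$ apart. No source or target lies in a corridor.

The *depth* of a point of $R$ is its distance to the boundary of the slab. A corridor is *clean* if it contains no position of depth more than $D$. It is *narrow* if $x^+-x^-<1$, and *wide* otherwise.

To prove Proposition 2.4 we clean the corridors one at a time. Cleaning $R$ will create no position outside $R$ and no new $x$-coordinate, so clean corridors stay clean. Corridors of height at most $2D$ are already clean. Hence we fix a corridor $R$ of height more than $2D$.

The following lemma tells us when we may change heights in $R$.

**Lemma 3.1.** *In an elementary chain, move some positions of depth at least $1$ in $R$ vertically to other points of depth at least $1$ in $R$. Suppose that in each configuration, every vertical separation between two robots in $R$ is preserved. Then the result is a chain.*

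*Proof.* Consider an original step and a robot with an altered position in it. If the robot moves horizontally, its two new positions lie in the rectangle $R$. Otherwise its new segment lies in the union of $R$ and its old segment. So (L1) holds.

For (L2), consider a pair of robots. A horizontal separation common to both ends of the step is unaffected. The pair has such a separation if, at either end, the robots lie in different corridors of the slab of $R$. This is because a step either keeps their $x$-coordinates or moves one of them within its corridor.

In the remaining case the pair has a common vertical separation, and we check each end of the step. If both robots are in $R$, the separation is preserved by hypothesis. If neither is, nothing has changed. If exactly one is, then the other is outside the slab, and the separation is preserved because altered positions have depth at least $1$. ∎

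We can make the resulting chain elementary by Lemma 2.2(i). This creates no position outside $R$, no new height in $R$, and no new $x$-coordinate.

### 3.2 Narrow corridors

**Lemma 3.2.** *A narrow corridor can be cleaned without increasing the cost.*

*Proof.* Put $T:=y^+-1$ and $B:=y^-+1$. Subdivide the vertical steps wherever they cross height $T$ or $B$ in $R$.

A *visit* is a maximal run of consecutive configurations in which one robot lies in $R$ at depth more than $1$. Just before and just after a visit, that robot is at height $T$ or $B$. According to these two heights, we call the visit a *top* visit ($T$ to $T$), a *bottom* visit ($B$ to $B$), *descending* ($T$ to $B$), or *ascending* ($B$ to $T$).

Two robots in $R$ are never horizontally separated, so they cannot exchange their vertical order. Consider two visits that overlap in time, an upper visit $u$ and a lower visit $v$. They do not begin or end in the same step, since a step moves only one robot. If $u$ begins later than $v$, it enters at $T$, and if $v$ begins later, it enters at $B$. Likewise, if $u$ ends earlier, it leaves at $T$, and if $v$ ends earlier, it leaves at $B$. This has three consequences.

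1. If $v$ is a top visit, then $u$ is a top visit whose time interval lies within that of $v$. The symmetric statement holds if $u$ is a bottom visit.
2. An ascending and a descending visit never overlap.
3. During a descending visit, the number of descending visits below it never increases. The symmetric statement holds for ascending visits.

We assign new heights as follows.

- For a top visit $v$, let $\rho(v)\le k$ be one plus the largest number of visits that are simultaneously above $v$. Replace each height $y$ of $v$ by $\max\{y,\,T-\rho(v)\}$.
- For a descending visit, use the height $B+k+1+r$, where $r\le k-1$ is the current number of descending visits below it.
- Treat bottom visits and ascending visits symmetrically.

All new positions have depth between $1$ and $2k+1\le D$.

We check the hypothesis of Lemma 3.1. Suppose the lower of two robots in $R$ is on a top visit $v$. By (1), the upper robot is either at height at least $T$ or on a top visit $u$ with $\rho(u)\le\rho(v)-1$. In both cases its new height is at least $T-\rho(v)+1$ and at least its old height. So the separation is preserved. The case in which the upper robot is on a bottom visit is symmetric.

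For the other pairs, note that top visits now have height at least $T-k$, and bottom visits have height at most $B+k$. Ascending and descending visits have heights in $[B+k+1,\,T-k-1]$, because $T-B>2D-2\ge 4k$. By (2), two simultaneous visits of these last kinds have the same direction, so they receive heights at least $1$ apart in their original order. Pairs of robots that are not on visits are unchanged. Thus Lemma 3.1 applies.

Horizontal travel is unchanged. Truncating the heights of a top or bottom visit does not increase its vertical travel. By (3), every other visit now runs monotonically between $T$ and $B$. So the cost does not increase. ∎

### 3.3 Wide corridors

We first show that an optimal plan has little vertical motion in any band of a wide corridor.

**Lemma 3.3.** *Let $R$ be wide, and let $Z:=[x^-,x^+]\times(z,z+h)$ be contained in $R$. In an optimal chain, the robots travel a total vertical distance of at most $12k^2$ inside $Z$.*

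*Proof.* For each robot $i$ that enters $Z$, let $\tau_i$ and $\tau_i'$ be the infimum and supremum of the times at which it is in $Z$. At both times it is on the top or bottom side of $Z$.

We construct another plan. In it, robot $i$ is *stored* between $\tau_i$ and $\tau_i'$ on its own *shelf*, the horizontal segment of $Z$ at height $z+1+i$. At all other times it moves as before. Thus robots that are not stored are never in $Z$. In particular, they are separated from every point of $Z$ with height in $[z+1,z+h-1]$. The shelves lie at heights in $[z+2,z+h-2]$ and are at least $1$ apart, so stored robots can move freely along them.

At time $\tau_i$ we pause the plan and store robot $i$ as follows. Let $x$ be its $x$-coordinate and put $\xi:=\min\{x,\,x^+-1\}$. Since $R$ is wide, $[\xi,\xi+1]\subseteq[x^-,x^+]$.

1. Move $i$ vertically by $1$ into $Z$. It stays at distance at least $1$ from all shelves. Any unstored robot that is not horizontally separated from $i$ has height at least $z+h$ or at most $z$. So $i$ either moves away from that robot or stays at least $1$ from it.
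2. Move $i$ horizontally to $\xi$. Move each stored robot whose $x$-coordinate is within less than $1$ of $\xi$ along its shelf to $\xi+1$.
3. Move $i$ vertically to its shelf.
4. Undo the horizontal moves of item 2.

This costs at most $2k$ vertically and $2+4(k-1)$ horizontally, so at most $6k$ in total. At time $\tau_i'$ we pause again. We move $i$ along its shelf to the $x$-coordinate that it originally had at time $\tau_i'$, and perform the same operation in reverse. Simultaneous events are handled in any order.

The move along the shelf is no longer than the original horizontal travel of $i$ during $[\tau_i,\tau_i']$. Hence the new plan saves all vertical travel of every robot $i$ during $[\tau_i,\tau_i']$, and pays at most $2k\cdot6k$ for doing so. The original plan is optimal, so the saving is at most $12k^2$. ∎

We use this bound to isolate the middle of $R$.

**Lemma 3.4.** *If $R$ is wide, an optimal elementary chain can be changed into one whose positions of depth at least $h$ in $R$ have at most $N$ distinct heights. The change creates no position outside $R$ and no new $x$-coordinate.*

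*Proof.* Let $Z^+$ and $Z^-$ be the topmost and bottommost open bands of height $h$ in $R$. Cut each of them into $k+1$ open sub-bands of height $2$.

We divide time into *epochs*. At the start of an epoch, choose a sub-band of $Z^+$ and a sub-band of $Z^-$ that contain no robot. Call the middle strip of height $1$ of each a *barrier*. The epoch ends when a robot first touches a barrier, or when the plan ends.

A robot that touches a barrier has traveled at least $\frac12$ vertically in $Z^+\cup Z^-$ during that epoch. By Lemma 3.3 there are at most $48k^2+1$ epochs. We subdivide the chain at their ends. This splits only vertical steps, at points of $R$.

Fix an epoch, and let $Q$ be the closed rectangle of $R$ between its barriers. Call a robot *inner* if it starts the epoch in $Q$, and *outer* otherwise. Inner robots stay in $Q$ during the epoch. At each moment, an outer robot is beyond a barrier, in another corridor of the slab, or outside the slab. In each case it has one separation that is valid against all points of $Q$. We may therefore reorder the epoch so that all steps of outer robots come first.

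Now consider the rest of the epoch, in which only inner robots move. The *type* of a configuration is the order, with ties, of the numbers $x(p_i)\pm\frac12$ over the inner robots, together with the order of the numbers $y(p_i)\pm\frac12$. There are at most $(2k)^{4k}$ types. Since $Q\subseteq\mathcal F$ is a rectangle, two of these configurations with the same type form a link.

From the first configuration, jump to the last one of the same type, take the next original step, and repeat. This does not increase the cost, and it keeps at most $2(2k)^{4k}$ configurations. Make the chain elementary again by Lemma 2.2(i).

Every position of depth at least $h$ in $R$ belongs to an inner robot. So each epoch contributes at most $2k(2k)^{4k}$ such heights, and there are at most $N$ in total. ∎

**Lemma 3.5.** *A wide corridor can be cleaned without increasing the cost.*

*Proof.* Apply Lemma 3.4. Let
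$$y^-+h=z_0<z_1<\dots<z_r=y^+-h$$
consist of the two stated end values and all heights of positions in $R$ between them. Then $r\le N+1$.

Call a gap $[z_{l-1},z_l]$ *long* if its length exceeds $1$. A long gap exists because $z_r-z_0>2(N+1)$. Let $c_l$ be the number of vertical steps that traverse the $l$-th gap in $R$, and choose a long gap with the smallest $c_l$.

Shrink all other long gaps to length $1$, and enlarge the chosen gap so that $z_0$ and $z_r$ stay fixed. Move the positions in $R$ accordingly. An interval between the heights of two positions in $R$ either contains a long gap or keeps its length. So vertical separations are preserved and Lemma 3.1 applies.

Length has been transferred only to a gap that is traversed no more often, so the cost does not increase. Finally, each $z_l$ is now within $N$ of $z_0$ or $z_r$, so its depth is at most $h+N\le D$. ∎

A position that lies in no corridor has its height in $Y_0$. Hence Lemmas 3.2 and 3.5 prove Proposition 2.4.

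### 3.4 Rounding

*Proof of Proposition 2.5.* For each connected component $I$ of $Y_0+[-D-1,\,D+1]$, let $\Lambda_I:=(Y_0\cap I)+\mathbb Z$. Choose a single $\theta$ uniformly at random from $[0,1)$. For a height $y\in I$ of the chain, let $\lambda\le y<\lambda'$ be consecutive elements of $\Lambda_I$, and set
$$\varphi(y):=\begin{cases}\lambda' & \text{if } y-\lambda>\theta(\lambda'-\lambda),\\ \lambda&\text{otherwise.}\end{cases}$$
Then $\mathbb E[\varphi(y)]=y$.

Each height $y$ lies in $[c-D,c+D]$ for some $c\in Y_0\cap I$. Both ends of this interval belong to $\Lambda_I$, so $\varphi(y)$ lies in it too. This gives three properties.

1. The map $\varphi$ is nondecreasing, fixes $Y_0$, and moves no height past an element of $Y_0$.
2. If $y+1\le y'$, then $\varphi(y)+1\le\varphi(y')$. Within one component this holds because $\Lambda_I$ has period $1$. Values in different components stay more than $2$ apart.
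3. We have $\varphi(y)\in\Lambda_I\cap I\subseteq Y_J$, because $I$ has length at most $(2D+2)|Y_0|\le J$.

Apply $\varphi$ to all heights of the chain. By (1), $\mathbf s$ and $\mathbf t$ are fixed, and every point of a new segment lies in the closure of a face of $G_0$ met by the old segment. So (L1) holds by Observation 2.1. Property (2) gives (L2). After deleting repeated configurations, we have an elementary chain.

Since $\varphi$ is nondecreasing, $\mathbb E\,|\varphi(y)-\varphi(y')|=|y-y'|$ for any two heights. The expected cost therefore equals the original cost, and some value of $\theta$ yields an optimal chain. ∎

This completes the proofs of Theorems 2.3 and 1.1.

## 4 A Faster Algorithm for Two Robots

We now prove Theorem 1.2. Call the robots $A$ and $B$, and write configurations as $(a,b)$. We use one external result.

**Theorem 4.1 (Agarwal et al. [1, Section 2.1]).** *If two robots have a plan, then they have an optimal plan in which one robot moves at a time, along axis-parallel segments. The endpoints of these segments are vertices of the grid formed by the axis-parallel lines at distance $0$, $1$ or $2$ from a parallel edge of $\mathcal F$, a source, or a target.*

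In our terms, there is an optimal elementary chain on $G_2$. For the rest of this section, "grid" means $G_3$, which has $O(n)$ lines in each direction.

### 4.1 Special configurations

Let $V\subseteq G_0$ consist of the sources, the targets, and those points $w+(\pm\frac12,\pm\frac12)$ that lie in $\mathcal F$, where $w$ is a vertex of $\mathcal W$. Then $|V|=O(n)$. A configuration $(a,b)$ is

- *pinned* if $a\in V$ or $b\in V$,
- *$x$-aligned* if $|x(a)-x(b)|=1$, and
- *$y$-aligned* if $|y(a)-y(b)|=1$.

It is *special* if it has at least one of these properties. There are $O(n^3)$ special configurations on the grid, and they include $\mathbf s$ and $\mathbf t$.

**Lemma 4.2.** *Let $u\notin V$ be a grid point. If a horizontal and a vertical grid edge at $u$ lie in $\mathcal F$, then so does the grid cell between them.*

*Proof.* Say the edges go right and up. Then $\mathcal W$ contains three of the four quadrants near $w:=u+(\frac12,\frac12)$. Since $u\notin V$, the point $w$ is not a vertex of $\mathcal W$, so $\mathcal W$ contains the fourth quadrant as well. Hence the points of the cell close to $u$ lie in $\mathcal F$, and Observation 2.1 gives the whole cell. ∎

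We call a path or a sequence of points *monotone* if it is monotone in every coordinate.

**Lemma 4.3.** *Suppose a monotone grid path in $\mathcal F$ joins $u$ to $u'$. Then there is a monotone sequence $u=u_0,\dots,u_r=u'$, with $r\ge1$, such that $u_1,\dots,u_{r-1}\in V$ and $\operatorname{box}(u_{j-1},u_j)\subseteq\mathcal F$ for all $j$.*

*Proof.* We use induction on the number of grid edges. If some such path has an interior point in $V$, split it there. Otherwise Lemma 4.2 lets us flip any corner of any such path across a grid cell while staying in $\mathcal F$. These flips reach all monotone grid paths from $u$ to $u'$ and sweep all cells of $\operatorname{box}(u,u')$. So the box lies in $\mathcal F$. ∎

**Proposition 4.4.** *If a plan exists, then there is an optimal chain on $G_3$ all of whose configurations are special.*

*Proof.* Take the chain of Theorem 4.1 and subdivide it into steps along single edges of $G_3$. In each step the stationary robot lies on $G_2$. So the moving robot can enter $V$, or become aligned with the other robot, only at a point of $G_3$. Consequently, a step with a non-special end has no special configuration in its interior.

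Let $\mathbf p=(a,b)$ and $\mathbf q=(a',b')$ be successive special configurations of the chain that are not adjacent in it. It suffices to replace the part between them. The robots are never aligned strictly between $\mathbf p$ and $\mathbf q$. Hence one separation holds with strict inequality there, and it also holds at $\mathbf p$ and $\mathbf q$. By symmetry, say that $B$ is left of $A$.

*Both paths are monotone between $\mathbf p$ and $\mathbf q$.* Suppose, for instance, that $A$ takes a step to the right that ends on the line $x=c$, and that its next horizontal step goes left. Between these two steps $A$ moves only along that line and avoids $V$. Apply Lemma 4.2 successively to its vertical steps. This shows that the grid cell to the left of each of them lies in $\mathcal F$.

From the first of the two horizontal steps to the second, replace the $x$-coordinate of $A$ by $\min\{x,\,c-\varepsilon\}$. For small $\varepsilon>0$ the new path lies in $\mathcal F$. The change affects only a compact time interval on which the separation is strict, so it causes no collision. It saves $2\varepsilon$, which contradicts optimality. The other direction and the other three coordinates are handled in the same way.

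*The replacement.* Lemma 4.3 gives sequences $a=a_0,\dots,a_r=a'$ and $b=b_0,\dots,b_l=b'$. We have
$$\big(x(a')-x(b)\big)+\big(x(a)-x(b')\big)\ge2,$$
so one of the two terms is at least $1$. If it is the first, use the sequence
$$(a_0,b),\ \dots,\ (a_{r-1},b),\ (a',b_1),\ \dots,\ (a',b_l).$$
By monotonicity, $B$ is left of $A$ in all these configurations, so consecutive ones form links. All of them except possibly $\mathbf p$ and $\mathbf q$ are pinned, and the total cost is $\|\mathbf p-\mathbf q\|_1$. If it is the second term, let $B$ go first instead. ∎

### 4.2 The sparse configuration graph

A *Manhattan network* for a planar point set $S$ is a graph with axis-parallel edges in which any two points of $S$ are joined by a monotone path. We use the construction of Clarkson, Kapoor and Vaidya [6]. Draw a vertical line through a point of median $x$-coordinate. Join every point to its projection on the line, and join consecutive projections. Then recurse on the points strictly on either side. The network has size $O(|S|\log|S|)$, takes that much time to build, and uses only coordinates that occur in $S$.

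We generate four kinds of candidate edges between grid configurations.

- **(E1)** One robot stands at a point of $V$, and the other moves along a grid edge.
- **(E2)** One robot stands at a grid point $u$, and the other moves along an edge of a Manhattan network for $S(u)$. Here $S(u)$ consists of $V$ and the grid points on the four lines $x=x(u)\pm1$ and $y=y(u)\pm1$.
- **(E3)** Fix grid values for the $x$-coordinates of both robots, so that a configuration becomes a point $(y(a),y(b))$ of a plane. Take the edges of a Manhattan network for the $O(n)$ $y$-aligned grid configurations in this plane. Do the same with $x$ and $y$ exchanged.
- **(E4)** From an $x$-aligned grid configuration, translate both robots to the right by the least positive amount that puts both on the grid again, if there is one. Do the same upward from each $y$-aligned grid configuration.

The undirected graph $\mathcal G$ consists of those candidates whose ends form a link, weighted by $\ell_1$-length. Kinds (E1) and (E4) contribute $O(n^3)$ edges. Kinds (E2) and (E3) use $O(n^2)$ networks on $O(n)$ points each. So $\mathcal G$ has size $O(n^3\log n)$.

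**The algorithm.** In $O(n^3)$ time, label every grid point in $\mathcal F$ with the maximal horizontal and vertical segments of $\mathcal F$ that contain it. Each candidate can then be tested in constant time. Identify equal nodes by radix sorting their grid indices. Finally, run Dijkstra's algorithm from $\mathbf s$ in $\mathcal G$. The total time is $O(n^3\log^2n)$.

### 4.3 Correctness of the algorithm

Every path from $\mathbf s$ to $\mathbf t$ in $\mathcal G$ is a chain. By Proposition 4.4, the following lemma therefore completes the proof of Theorem 1.2.

**Lemma 4.5.** *If two special grid configurations $\mathbf p=(a,b)$ and $\mathbf q=(a',b')$ form a link, then $\mathcal G$ contains a path of length $\|\mathbf p-\mathbf q\|_1$ between them.*

*Proof.* The construction is symmetric in the robots and in the axes. We first treat three basic cases.

(a) *Only one robot changes position.* If the other robot stands at a point $u\in V$, use edges of kind (E1). If it stands at $u\notin V$, then both positions of the moving robot lie in $S(u)$, and we use (E2). In either case the path is monotone and stays in the box of the moving robot. The common separation holds on this entire box, so all edges used are links.

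(b) *The configurations are $y$-aligned, have the same $x$-coordinates, and are horizontally separated.* Use a monotone path of kind (E3). The horizontal separation holds all along it.

(c) *The configurations differ by a common horizontal translation and are $x$-aligned.* Use edges of kind (E4).

In the general case, assume that $B$ is left of $A$ in both $\mathbf p$ and $\mathbf q$. Call a configuration *tight* if the $x$-coordinate of $A$ exceeds that of $B$ by exactly $1$. All moves below take coordinates monotonically toward their final values. So they stay within the two boxes, and their lengths add up to $\|\mathbf p-\mathbf q\|_1$.

Suppose first that $\mathbf p$ is pinned, say with $a\in V$. The case $b\in V$ is symmetric. If $x(b')\le x(a)-1$, then $(a,b')$ is special and forms links with both $\mathbf p$ and $\mathbf q$, so two applications of (a) finish the proof. Otherwise use (a) to move $B$ horizontally to the coordinate $x(a)-1\in X_1$. The resulting configuration is tight and forms a link with $\mathbf q$, and we take it as the new $\mathbf p$.

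If $\mathbf q$ is pinned, argue in the same way from the other end. We may thus assume that each of $\mathbf p$ and $\mathbf q$ is tight or $y$-aligned. After exchanging them if necessary, either $\mathbf p$ is tight or both are $y$-aligned.

Let $\mathbf r$ have the $x$-coordinates of $\mathbf p$ and the $y$-coordinates of $\mathbf q$. If $\mathbf p$ is tight, we reach $\mathbf r$ by moving the robots vertically one at a time. The configurations involved are tight, so (a) applies. If instead both $\mathbf p$ and $\mathbf q$ are $y$-aligned, we reach $\mathbf r$ by (b).

It remains to go from $\mathbf r$ to $\mathbf q$. If $\mathbf q$ is $y$-aligned, move the robots horizontally one at a time. They stay $y$-aligned, and hence vertically separated, so (a) applies. Otherwise $\mathbf p$ and $\mathbf q$ are both tight. Then $\mathbf r$ is tight as well, and (c) applies. ∎

## 5 Conclusion

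Min-Sum for unit squares in a rectilinear environment can be solved exactly in $n^{O(k)}$ time for every fixed $k$, and in $O(n^3\log^2 n)$ time for two robots. The following questions remain open.

- Can two robots be handled in near-quadratic time? Our graph has cubic size because, among other things, one robot may wait at any of $\Theta(n^2)$ grid points while the other passes many corners.
- Does Theorem 2.3 hold with $J$ depending only on $k$? This would lower the exponent in Theorem 1.1 from $4k$ to $2k$.
- Is there an exact polynomial-time algorithm, even for two squares, when the environment is not rectilinear?
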